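\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*)}
\newlist{tfae}{enumerate}{1}
\setlist[tfae]{label=(\roman*)}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Th}{\mathsf{Th}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The Borel monadic theory of Borel total orders is undecidable}
\author{Claude}
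\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The lexicographically ordered plane has an undecidable monadic theory even if only Borel sets are quantified over. In fact, arithmetic reduces to the Borel monadic theory of every Borel total order into which $\R\times\Q$ embeds, whereas all other Borel total orders together have a decidable theory. Neither projective quantifiers nor the axiom of determinacy restore decidability for total orders in general.
\end{abstract}

\section{Introduction}
\cite{Rab69} proved that the monadic theory of the class of countable total orders is decidable. For arbitrary total orders, and already for $(\R,\le)$, it is undecidable \cite{She75,GS82}. The undecidability proofs build a set of reals by transfinite diagonalization, and Shelah conjectured that the theory of the reals becomes decidable once such sets are excluded. \cite{Man24} confirmed this in three forms: for quantification over Borel sets, over projective sets under projective determinacy, and over all sets under the axiom of determinacy.

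It remains to ask whether such sets are the only source of undecidability for total orders in general. In particular, does Rabin's theorem on countable orders have a Borel analogue? We answer both questions negatively and determine how far decidability extends.

A \textbf{Borel order} is a standard Borel space $L$ with a total order that is a Borel subset of $L^2$. In its \textbf{Borel monadic theory}, set quantifiers range over the Borel subsets of this space. The theory of a class consists of the sentences true in all its members. Products are ordered lexicographically, so $\R\times\Q$ arises from $\R$ by replacing each point with a copy of $\Q$. Call a Borel order \textbf{wild} if $\R\times\Q$ embeds into it as an order, and \textbf{tame} otherwise.

\begin{theorem}\label{main}
\leavevmode
\begin{parts}
\item The class of tame Borel orders has a decidable Borel monadic theory.
\item If a class of Borel orders has a wild member, then true first-order arithmetic is many-one reducible to its Borel monadic theory.
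\end{parts}
\end{theorem}

Thus there is a largest class of Borel orders with a decidable theory, and it is described by one forbidden suborder. The theories of $\R\times\Q$, of $\R^2$ and of the class of all Borel orders are undecidable. Part (b) is a consequence of the following stronger statement.

\begin{theorem}\label{sacks}
From a sentence $\phi$ of second-order arithmetic one can compute a monadic sentence $\phi^*$ with the following properties under Borel quantification. Every tame Borel order satisfies $\phi^*$. A wild Borel order satisfies $\phi^*$ if and only if Sacks forcing forces $\phi$.
\end{theorem}

The other two forms of Manthe's theorem also fail for total orders in general, although enlarging the range of the quantifiers can turn an undecidable theory into a decidable one.

\begin{theorem}\label{larger}
\leavevmode
\begin{parts}
\item \textup{(ZFC + Projective determinacy)} With quantification over projective sets, the monadic theory of $\R\times\Q$ is decidable.
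\item \textup{(ZFC)} With quantification over projective sets, the monadic theory of the Borel order $\R^\N$ is undecidable.
\item \textup{(ZF)} Suppose that some well-ordered family of nonempty subsets of a total order has no choice function. Then the unrestricted monadic theory of the class of total orders is undecidable. In particular, it is undecidable under the axiom of determinacy.
\end{parts}
\end{theorem}

The two decidability statements are proved by reduction to the results of \cite{Man24}, using the composition method of \cite{She75}. The undecidability statements do not depend on those results. Reading a monadic structure as a forcing extension is an idea of Gurevich and Shelah, who obtained the Cohen extension from the unrestricted theory of the reals \cite{GS84}. Their notion of a modest chain \cite{Gur79,GS79} plays a role in the unrestricted theory similar to that of tameness here. The order-theoretic part of our dichotomy rests on the embedding theorem of \cite{HMS88}; see \cite{Lou89} for related dichotomies. The main new ingredient is the way in which arithmetic is defined.

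Section \ref{secpre} collects prerequisites, and Section \ref{secstruct} describes tame and wild orders. Section \ref{secdec} proves the decidability statements. Section \ref{secarith} proves Theorem \ref{sacks}, and Section \ref{seclarger} proves Theorem \ref{larger} (b) and (c).

\subsection{Proof outline}
The composition method computes the theory of a sum $\sum_{r\in\R}L_r$ from the theory of $\R$ labeled by the types of the summands. Under Borel quantification this needs two things: the labeling must be Borel, and witnesses in the summands must be selectable in a Borel way. A tame order is a sum of countable scattered orders over $\R$. We verify both requirements for such sums by induction on Hausdorff rank.

In $\R\times\Q$, the first requirement fails. For a Borel set $P$, the set of $r$ such that $P$ is well-ordered in the $r$-th summand can be any coanalytic set. So formulas can refer to sets that the quantifiers cannot reach.

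To exploit this, cut each summand into $\omega$ many cells. A Borel set that selects one cell in each summand is a Borel function $\R\to\N$, which we regard as a name for a natural number. By diagonalization, there is a coanalytic partial function $h\colon\R\to\N^2$ that agrees somewhere with every Borel function $\R\to\N^2$. In the $r$-th summand we display a single line $a+b=c$ of the addition table, where $(a,b)=h(r)$. No pair of names can avoid these lines, so they serve to test whether one name is the sum of two others. That the displayed lines are right can in turn be tested by the recursion equations. This defines addition of names up to a countable set.

\subsection{Consequences}
A single tame order can have an undecidable theory, as already happens for countable orders. For products with the reals, there is a complete answer. Recall that an order is \textbf{scattered} if $\Q$ does not embed into it.

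\begin{corollary}
Let $S$ be a nonempty countable total order. The Borel monadic theory of $\R\times S$ is decidable if and only if $S$ is scattered and has a decidable monadic theory.
\end{corollary}
\begin{proof}
If $S$ is not scattered, then $\R\times S$ is wild. Otherwise the copies of $S$ are the maximal scattered convex subsets, so the theory of $S$ reduces to that of $\R\times S$. If moreover the theory of $S$ is decidable, apply Proposition \ref{compose} to a constant labeling and use Fact \ref{known} (b).
\end{proof}

The next consequence is proved in Section \ref{secsacks}.

\begin{corollary}\label{degree}
Assume projective determinacy or the axiom of constructibility. Then the Borel monadic theories of $\R\times\Q$, of $\R^2$ and of the class of all Borel orders are many-one equivalent to true second-order arithmetic.
\end{corollary}

\subsection{Remaining questions}
We do not know whether Corollary \ref{degree} holds in ZFC, nor whether the hypothesis of Theorem \ref{larger} (c) can be dropped. Our encoding needs uncountably many disjoint intervals. It therefore does not address Shelah's conjecture on the tree $2^{\le\omega}$, which is studied in \cite{BCMP26}.

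\section{Notation and prerequisites}\label{secpre}
We work in ZFC unless stated otherwise. Orders are total and may be empty, and $0\in\N$. An embedding of orders is a strictly increasing map. The words Borel and projective always refer to the given standard Borel structure and not to the order topology.

\subsection{Descriptive set theory}
\begin{fact}\label{dst}
Let $X,Y$ be standard Borel spaces.
\begin{parts}
\item Injective Borel maps send Borel sets to Borel sets. A Borel subset of $X\times Y$ with countable sections has a Borel projection to $X$ and is a countable union of graphs of partial Borel functions \cite[15.1, 18.10]{Kec95}.
\item If a Borel set $R\subseteq X\times Y$ has an uncountable projection to $X$, then $R$ includes the graph of a Borel function with uncountable Borel domain.
\item A well-founded Borel relation on $X$ has countable rank \cite[31.1]{Kec95}.
\item For coanalytic $M\subseteq X$, there is a Borel map $x\mapsto W_x$ to the nonempty subsets of $\Q$ such that $W_x$ is well-ordered if and only if $x\in M$ \cite[27.12]{Kec95}.
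\end{parts}
\end{fact}
For (b), take a Cantor set in the projection. The Jankov--von Neumann theorem gives a Baire measurable uniformization on it, which is continuous on a comeager $G_\delta$ subset \cite[29.1, 18.1, 8.38]{Kec95}.

\subsection{Order theory}
\begin{fact}[{\cite{HMS88}}]\label{hms}
Every Borel order has a Borel embedding into the lexicographic order $2^\alpha$ for some countable ordinal $\alpha$.
\end{fact}

\begin{fact}\label{galvin}
Every uncountable Borel order admits a Borel embedding of $\R$. In particular, scattered Borel orders are countable.
\end{fact}
\begin{proof}
Identify $2^\N$ with a Borel subset of the order. Color a pair by whether the given order agrees on it with the lexicographic one. Galvin's theorem \cite[19.7]{Kec95} yields a homogeneous Cantor set. This is a Borel copy of the lexicographic order $2^\N$ or of its reverse, and $\R$ has a Borel embedding into both.
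\end{proof}

\subsection{Logic}\label{seclogic}
We may assume that formulas use only set variables and the atomic formulas $P\subseteq Q$ and $P<Q$. The latter means that all elements of $P$ lie below all elements of $Q$, so $P<P$ expresses emptiness. For a tuple $P$ of $m$ subsets of a countable order $L$, let $\Th_0(L,P)$ be the set of true atomic formulas, and let
\[\Th_{n+1}(L,P)=\{\Th_n(L,PQ)\mid Q\subseteq L\}.\]
These \textbf{$n$-types} belong to a finite set $T_{n,m}$ computable from $n,m$. By induction on $n$, the $n$-type of a countable sum $\sum_{i\in I}(L_i,P_i)$ depends only on $I$ and the $n$-types of the summands \cite[Section 2]{She75}. Hence we may speak of sums of types. If $P$ consists of subsets of a larger order, then $\Th_n(L,P)$ refers to their traces on $L$.

\begin{fact}\label{known}
\leavevmode
\begin{parts}
\item The class of countable orders has a decidable monadic theory \cite{Rab69}.
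\item The Borel monadic theory of $\R$ is decidable. Under projective determinacy, so is its monadic theory with quantification over projective sets \cite[Section 1]{Man24}.
\item In first-order logic with one binary relation symbol and without equality, no computable set of sentences contains all finitely satisfiable sentences and no unsatisfiable one \cite{Tra53,BGG97}.
\end{parts}
\end{fact}

\begin{lemma}\label{definable}
There are formulas that define, in every Borel order, the well-ordered, the scattered and the countable Borel sets.
\end{lemma}
\begin{proof}
Failure of either of the first two properties has a countable, hence Borel, witness. By Fact \ref{galvin}, an uncountable Borel set has a densely ordered Borel subset $D$ with at least two points in which every nonempty bounded Borel subset has a supremum. A countable set has no such subset, because all subsets of $D$ would be Borel and $D$ would be Dedekind complete.
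\end{proof}

We use the following translation twice. Suppose that monadic formulas define a class of sets called \textbf{conditions} and, for each sort of some other language, a class of sets called \textbf{names}. Suppose that they also define a relation $B\Vdash\psi$ between conditions and atomic formulas with names as arguments, which persists when $B$ shrinks. Extend it as follows.
\begin{itemize}
\item $B\Vdash\psi\land\chi$ if $B\Vdash\psi$ and $B\Vdash\chi$.
\item $B\Vdash\lnot\psi$ if no condition $B'\subseteq B$ satisfies $B'\Vdash\psi$.
\item $B\Vdash\forall v\,\psi(v)$ if $B\Vdash\psi(f)$ for all names $f$ of the sort of $v$.
\end{itemize}
The other connectives and $\exists$ are abbreviations. Then $B\Vdash\psi$ is expressed by a monadic formula computable from $\psi$.

\section{Tame and wild orders}\label{secstruct}
\begin{proposition}\label{structure}
For a Borel order $L$, the following conditions are equivalent:
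\begin{tfae}
\item every family of pairwise disjoint non-scattered convex subsets of $L$ is countable;
\item $L$ is tame;
\item there is no Borel embedding $\R\times\Q\to L$;
\item there is a weakly increasing Borel map $\pi\colon L\to\R$ with countable scattered fibers.
\end{tfae}
\end{proposition}
\begin{proof}
The implications (i)$\implies$(ii)$\implies$(iii) are clear. Assume (iv). Then $\pi$ is not constant on any non-scattered convex set $J$. The open intervals $(\inf\pi(J),\sup\pi(J))$ are thus nonempty, and they are disjoint for disjoint $J$. This gives (i).

Assume (iii). By Fact \ref{hms}, we may take $L$ to be a Borel subset of $2^\alpha$. For $\beta\le\alpha$ and $s\in2^\beta$, let $L_s$ be the convex set of elements of $L$ extending $s$. Let $N_\beta$ be the set of $s\in2^\beta$ such that $L_s$ is not scattered. It is the projection of the Borel set of pairs $(s,e)\in2^\beta\times L^\Q$ such that $e$ embeds $\Q$ into $L_s$.

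Suppose that $N_\beta$ is uncountable. Fact \ref{dst} (b) yields a Borel choice $s\mapsto e_s$ of such embeddings on an uncountable Borel set. By Fact \ref{galvin}, there is a Borel embedding $j$ of $\R$ into that set. Then $(r,q)\mapsto e_{j(r)}(q)$ contradicts (iii).

Hence $N=\bigcup_{\beta<\alpha}N_\beta$ is countable. Choose positive weights $(w_s)_{s\in N}$ with finite sum. For $s\in N_\beta$, let $U_s$ be the final segment of all $x\in L$ whose restriction to $\beta+1$ is at least $s^\frown1$. The map $\pi(x)=\sum_{s:\,x\in U_s}w_s$ is Borel and weakly increasing. Let $x<y$ lie in the same fiber, and let $s$ be their longest common initial segment. Then $s\notin N$, as otherwise $y\in U_s$ and $x\notin U_s$. So $[x,y]\subseteq L_s$ is scattered. Thus the fibers are scattered, and they are countable by Fact \ref{galvin}.
\end{proof}

\section{Decidability for tame orders}\label{secdec}
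\subsection{Families of scattered orders}
\begin{definition}
A \textbf{family} over a standard Borel space $X$ is a Borel set $L\subseteq X\times\N$ with an order $<_x$ on each section $L_x$ such that $\{(x,a,b)\mid a<_xb\}$ is Borel. It is \textbf{good} if the following hold for all $n$ and all tuples $P$ of Borel subsets of $L$.
\begin{parts}
\item The map $x\mapsto\Th_n(L_x,P)$ is Borel.
\item If $t$ is a Borel map with $t(x)\in\Th_{n+1}(L_x,P)$ for all $x$, then there is a Borel $Q\subseteq L$ with $\Th_n(L_x,PQ)=t(x)$ for all $x$.
\end{parts}
\end{definition}
A family whose sections have at most one point is good. Also, a family is good if $X$ has a countable Borel partition over whose parts it is good.

\begin{lemma}\label{zsum}
Let $L$ be a family over $X$, and let $\sigma\colon L\to\Z$ be Borel and weakly increasing on each section. Suppose that the family of the sets $L_{x,i}=\{a\in L_x\mid\sigma(x,a)=i\}$ over $X\times\Z$ is good. Then $L$ is good.
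\end{lemma}
\begin{proof}
Fix $n$ and $P$. The maps $u_i(x)=\Th_n(L_{x,i},P)$ are Borel, and so are $u_{ij}=u_i+\dots+u_{j-1}$ for $i<j$. Apply Ramsey's theorem to the coloring $u_{ij}(x)$ on the positive and on the negative integers. We obtain a strictly increasing sequence $(k_l(x))_{l\in\Z}$ of integers such that
\[v_l(x)=u_{k_l(x),k_{l+1}(x)}(x)\]
depends only on $x$ and the sign of $l$. The usual proof of Ramsey's theorem, always taking the least available number and the least color with an infinite class, makes each $k_l$ Borel. Now $\Th_n(L_x,P)=\sum_lv_l(x)$ is a function of the triple $v(x)=(v_{-1}(x),v_0(x),v_1(x))$. This proves (a).

For (b), let $n>0$ and let $t(x)\in\Th_n(L_x,P)$ be Borel in $x$. Restricting a witness for $t(x)$ shows that there are types $w_l\in v_l(x)$ with $\sum_lw_l=t(x)$. Fix one such sequence for each of the finitely many values of $(v(x),t(x))$. This gives Borel maps $w_l(x)$. Likewise, for each $l$ there are types $t_i\in u_i(x)$ for $k_l(x)\le i<k_{l+1}(x)$ whose sum is $w_l(x)$. Take the first such finite tuple in a fixed enumeration. The resulting map $(x,i)\mapsto t_i(x)$ is Borel. By assumption it is realized by a Borel set $Q$, and then $\Th_{n-1}(L_x,PQ)=\sum_lw_l(x)=t(x)$.
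\end{proof}

On any order, let $\sim_0$ be equality. For $\alpha>0$, write $a\sim_\alpha b$ if for some $\beta<\alpha$ the closed interval between $a$ and $b$ meets only finitely many $\sim_\beta$-classes. By induction, these are increasingly coarse equivalence relations with convex classes, and whether $a\sim_\alpha b$ depends only on the interval between $a$ and $b$. In a family, $\sim_\alpha$ is Borel for countable $\alpha$. An order has \textbf{rank at most} $\alpha$ if it has at most one $\sim_\alpha$-class. The following boundedness argument is standard.

\begin{lemma}\label{bounded}
If all sections of a family are scattered, then there is a countable $\alpha$ such that all of them have rank at most $\alpha$.
\end{lemma}
\begin{proof}
Consider pairs $(x,F)$ with $F\subseteq L_x$ finite of size at least two. Put $(x,F')$ below $(x,F)$ if $F'\supseteq F$ and $F'$ has a point strictly between any two points of $F$. This Borel relation is well-founded, since the union of a descending sequence would be densely ordered. By Fact \ref{dst} (c), some countable $\alpha$ exceeds the ranks of all pairs.

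We show by induction on $\gamma$ that $(x,F)$ has rank at least $\gamma$ if the points of $F$ are pairwise $\sim_\gamma$-inequivalent. Let $\beta<\gamma$. The interval between consecutive points of $F$ meets infinitely many $\sim_\beta$-classes. So there is $(x,F')$ below $(x,F)$ whose points are pairwise $\sim_\beta$-inequivalent, and it has rank at least $\beta$. This completes the induction. Taking $\gamma=\alpha$ shows that no section has two $\sim_\alpha$-inequivalent points.
\end{proof}

\begin{proposition}\label{good}
Every family with scattered sections is good.
\end{proposition}
\begin{proof}
We use induction on a bound $\alpha$ as in Lemma \ref{bounded}. The case $\alpha=0$ was noted above. Let $\alpha>0$. We may assume that all sections are nonempty.

Consider the $k+1$ smallest natural numbers in $L_x$, or all of $L_x$ if there are fewer. Let $a_k$ and $b_k$ be the $<_x$-least and the $<_x$-greatest of them. The intervals $[a_k,b_k]$ increase and exhaust $L_x$. Let $\beta_k<\alpha$ be least such that $[a_k,b_k]$ meets finitely many $\sim_{\beta_k}$-classes. Cut $L_x$ into the following pieces: the singleton $\{a_0\}$ and, for $k>0$, the nonempty intersections of $\sim_{\beta_k}$-classes with $[a_k,a_{k-1})$ and with $(b_{k-1},b_k]$.

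Each piece is convex and has rank at most some $\beta<\alpha$, and only finitely many pieces lie between any two. Number the pieces by consecutive integers, giving $\{a_0\}$ the number $0$. This defines a Borel map $\sigma\colon L\to\Z$. Partition $X\times\Z$ into countably many Borel sets according to the least $\beta$ such that $L_{x,i}$ has rank at most $\beta$. By the induction hypothesis the family of the $L_{x,i}$ is good, so Lemma \ref{zsum} applies.
\end{proof}

\subsection{Borel sums}
Let $\pi\colon L\to\R$ be as in Proposition \ref{structure} (iv), with fibers $L_r$. By Fact \ref{dst} (a), we may regard $L$ as a family over $\R$, and this family is good by Proposition \ref{good}. So a tuple $P$ of $m$ Borel subsets of $L$ induces a Borel labeling
\[\tau_n^P\colon\R\to T_{n,m},\qquad r\mapsto\Th_n(L_r,P).\]
In formulas, we represent a labeling by the tuple of its fibers.

\begin{proposition}\label{compose}
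From a prenex formula $\phi$ with $n$ quantifiers one can compute a formula $\hat\phi$ such that, under Borel quantification and for all $L,\pi,P$ as above,
\[L\models\phi(P)\iff\R\models\hat\phi(\tau_n^P).\]
\end{proposition}
\begin{proof}
The formula $P_i\subseteq P_j$ holds if and only if it holds in all fibers. The formula $P_i<P_j$ holds if and only if it holds in all fibers and there are no $r>s$ such that $P_i$ meets $L_r$ and $P_j$ meets $L_s$. Both are first-order properties of $\tau_0^P$. Boolean connectives are preserved by the translation. If $\psi$ has $n$ quantifiers, translate $\exists Q\,\psi$ into
\[\text{``there is a labeling $t$ with $t(r)\in\tau_{n+1}^P(r)$ for all $r$ and with $\hat\psi(t)$''}.\]
This is correct because, by goodness, the Borel labelings $t$ with $t(r)\in\tau^P_{n+1}(r)$ for all $r$ are exactly the $\tau_n^{PQ}$ with $Q$ Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
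Being scattered and having a given type are monadic properties of countable orders. So by Fact \ref{known} (a), we can compute the set $S_n\subseteq T_{n,0}$ of types of countable scattered orders, including the empty one. Every Borel labeling $\R\to S_n$ is induced by a tame order: fix one realization of each type and form the corresponding sum over $\R$. Conversely, every tame order induces such a labeling. Thus a sentence $\phi$ holds in all tame orders if and only if $\hat\phi$ holds for all Borel labelings $\R\to S_n$. This is decidable by Fact \ref{known} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{larger} (a)]
Regard $\R\times\Q$ as a family over $\R$. For each type $t$, the set of tuples $P\in(2^\Q)^m$ with $\Th_n(\Q,P)=t$ is projective. Hence part (a) of goodness holds with ``projective'' in place of ``Borel''. So does part (b), by projective uniformization \cite[39.9]{Kec95}. The proof of Proposition \ref{compose} therefore works for projective quantifiers. For a sentence, the labeling is constant with value $\Th_n(\Q)$, which is computable by Fact \ref{known} (a). Now apply Fact \ref{known} (b).
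\end{proof}

\section{Arithmetic in wild orders}\label{secarith}
In this section, $L$ is a Borel order and set quantifiers range over Borel sets.

\subsection{Frames}
\begin{definition}
Let $A,C\subseteq L$ be disjoint Borel sets with $A$ uncountable and $C$ countable. Two points of $A$ lie in the same \textbf{row} if no point of $C$ lies between them. We call $(A,C)$ a \textbf{frame} if every row has order type $\omega$ and no open interval of $L$ between consecutive points of a row is scattered. These intervals are the \textbf{cells}.
\end{definition}

\begin{lemma}\label{frames}
Being a frame is definable, and $L$ has a frame if and only if $L$ is wild.
\end{lemma}
\begin{proof}
Definability follows from Lemma \ref{definable}. The cells of a frame are pairwise disjoint, so they violate Proposition \ref{structure} (i). Conversely, if $L$ is wild, then there is a Borel embedding $\R\times\Q\to L$. The images of $(\R\setminus\Q)\times\N$ and $\Q\times\{0\}$ form a frame.
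\end{proof}

Fix a frame, and let $X$ be the set of first points of rows. Lying in the same row is a Borel equivalence relation with countable classes. By Fact \ref{dst} (a), the position of a point in its row is therefore a Borel function. So $X$ is an uncountable Borel set, and we identify $A$ with $X\times\N$ by a Borel isomorphism. Let $I_{x,n}$ be the cell between $(x,n)$ and $(x,n+1)$.

A \textbf{selector} is a Borel subset of $A$ that meets each row exactly once. We identify selectors with Borel functions $X\to\N$. The selector $0$ and the operation $f\mapsto f+1$ are definable.

A Borel set $P\subseteq L$ \textbf{marks} $(x,n)$ if $P\cap I_{x,n}$ is nonempty and well-ordered. This relation is definable, but the set of marked points need not be Borel.

\begin{lemma}\label{marks}
Every uncountable Borel set $Z\subseteq X$ has an uncountable Borel subset $Z'$ such that each coanalytic subset of $Z'\times\N$ is the set of points marked by some Borel set.
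\end{lemma}
\begin{proof}
Fact \ref{dst} (b), applied in $Z\times L^{\N\times\Q}$, yields $Z'$ and embeddings $e_{x,n}\colon\Q\to I_{x,n}$ that are Borel in $x\in Z'$. Given a coanalytic $M\subseteq Z'\times\N$, take sets $W_{x,n}\subseteq\Q$ as in Fact \ref{dst} (d). Then
\[P=\{e_{x,n}(q)\mid x\in Z',\ n\in\N,\ q\in W_{x,n}\}\]
is an injective Borel image of a Borel set, and it marks exactly the points of $M$.
\end{proof}

The next lemma is the boldface form of the diagonal argument for partial computable functions.

\begin{lemma}\label{diagonal}
On every uncountable standard Borel space $Z$, there is a partial function $h\colon Z\to\N^2$ with coanalytic graph that agrees with each Borel function $Z\to\N^2$ at some point.
\end{lemma}
\begin{proof}
As $Z$ is Borel isomorphic to $2^\N$, there is a coanalytic $U\subseteq Z\times Z\times\N^2$ whose sections $U_z$ comprise all coanalytic subsets of $Z\times\N^2$. By number uniformization \cite[35.1]{Kec95}, the set $\{(z,p)\mid(z,z,p)\in U\}$ is uniformized by a partial function $h$ with coanalytic graph. If $U_z$ is the graph of $f$, then $h(z)=f(z)$.
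\end{proof}

\subsection{Defining addition}
\begin{definition}
A \textbf{display} is a triple $(P_1,P_2,P_3)$ of Borel subsets of $L$. Relative to a display, we use the following terms.
\begin{parts}
\item A point $x\in X$ \textbf{shows} $(n_1,n_2,n_3)$ if, for each $i$, the set $P_i$ marks $(x,n_i)$ and no other point of that row.
\item A triple $(f,g,k)$ of selectors \textbf{fits} if $c=k(x)$ whenever $x$ shows $(f(x),g(x),c)$.
\item A Borel set $B\subseteq X$ is \textbf{small} if there are selectors $f,g$ such that no $x\in B$ shows a triple of the form $(f(x),g(x),c)$.
\item The display is \textbf{additive} if $(f,0,f)$ fits for all selectors $f$, and for all selectors $f,g$ there is a selector $k$ such that both $(f,g,k)$ and $(f,g+1,k+1)$ fit.
\end{parts}
\end{definition}
The notions in (b) to (d) only compare points within a row. Hence they are definable from the frame and the display.

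The small sets form a $\sigma$-ideal of Borel sets, because witnessing selectors can be glued along a countable Borel partition. Singletons are small since a point shows at most one triple. Thus all countable sets are small.

\begin{lemma}\label{truesums}
For an additive display, there is a small set $N$ such that $a+b=c$ whenever a point outside $N$ shows $(a,b,c)$.
\end{lemma}
\begin{proof}
If $(f,g,k)$ and $(f,g,k')$ both fit, then $f,g$ witness that $\{x\mid k(x)\ne k'(x)\}$ is small. Regard $a,b\in\N$ as constant selectors, and choose $k_{a,b}$ such that $(a,b,k_{a,b})$ and $(a,b+1,k_{a,b}+1)$ fit. By the first observation, each of the equations
\[k_{a,0}=a,\qquad k_{a,b+1}=k_{a,b}+1\]
holds outside a small set. Let $N$ be the union of these countably many small sets. If $x\notin N$ shows $(a,b,c)$, then $c=k_{a,b}(x)=a+b$.
\end{proof}

\begin{proposition}\label{addition}
For selectors $f,g,k$ and a Borel set $B\subseteq X$, the following conditions are equivalent:
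\begin{tfae}
\item the set $Z=\{x\in B\mid f(x)+g(x)=k(x)\}$ is uncountable;
\item there is an additive display for which $(f,g,k)$ fits and $B$ is not small.
\end{tfae}
In particular, (i) is definable.
\end{proposition}
\begin{proof}
Assume (ii), and take $N$ from Lemma \ref{truesums}. If $x\in B\setminus N$ shows $(f(x),g(x),c)$, then $f(x)+g(x)=c=k(x)$, so $x\in Z$. Thus $f,g$ witness that $B\setminus(N\cup Z)$ is small. Since $B$ is not small, neither is $Z$. In particular, $Z$ is uncountable.

Assume (i). Take $Z'\subseteq Z$ from Lemma \ref{marks}, and take $h=(h_1,h_2)$ on $Z'$ from Lemma \ref{diagonal}. The partial functions $h_1$, $h_2$ and $h_1+h_2$ have coanalytic graphs. So there is a display in which each $x$ in the domain of $h$ shows $(h_1(x),h_2(x),h_1(x)+h_2(x))$, and no other point shows anything. Every triple of selectors of the form $(f',g',f'+g')$ fits, so the display is additive. The triple $(f,g,k)$ fits because $Z'\subseteq Z$. Finally, $B$ is not small, because every pair of selectors agrees with $h$ somewhere on $Z'\subseteq B$.
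\end{proof}

\subsection{Second-order arithmetic}\label{secsacks}
We formulate second-order arithmetic with the atomic formulas $a+b=c$ and $a\in Y$. Nothing is lost by this. Set quantifiers define equality and divisibility, and then multiplication is defined by $a^2+a=\operatorname{lcm}(a,a+1)$ and $(a+b)^2=a^2+2ab+b^2$.

\begin{proof}[Proof of Theorem \ref{sacks}]
Given a frame, we apply the translation of Section \ref{seclogic}. The conditions are the uncountable Borel subsets of $X$. The names for numbers are the selectors. The names for sets are the Borel subsets of $A$, regarded as Borel functions $X\to2^\N$. A condition $B$ forces an atomic formula if the values of the names satisfy it at all but countably many $x\in B$. For membership, this is definable by Lemma \ref{definable}. For addition, it says that every condition $B'\subseteq B$ satisfies Proposition \ref{addition} (i), so it is definable as well. Let $\phi^*$ be the sentence
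\[\text{``for every frame, }X\Vdash\phi\text{''}.\]

By Lemma \ref{frames}, it remains to show for any frame that $X\Vdash\phi$ if and only if Sacks forcing forces $\phi$. We use the following standard facts \cite[Sections 2.1 and 2.3]{Zap08}. The uncountable Borel subsets of an uncountable standard Borel space, ordered by inclusion, are a presentation of Sacks forcing. It adds a generic point $\dot x$, and a condition $B$ forces $\dot x$ into a ground model Borel set $E$ if and only if $B\setminus E$ is countable. Every real of the extension is the value at $\dot x$ of a ground model Borel function.

It follows by induction on $\psi$ that $B\Vdash\psi(f_1,\dots,f_m)$ in our sense if and only if $B$ forces $\psi(f_1(\dot x),\dots,f_m(\dot x))$ in the usual sense. The description of $\dot x$ handles atomic formulas, and the description of the reals of the extension handles quantifiers.
\end{proof}

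Forcing does not change first-order arithmetic. Hence $\phi\mapsto\phi^*$ is the reduction required in Theorem \ref{main} (b).

\begin{proof}[Proof of Corollary \ref{degree}]
Quantifying over Borel codes reduces each of the three theories to second-order arithmetic. For the converse we use Theorem \ref{sacks}. Under the axiom of constructibility, the reals of the ground model are the constructible reals of the extension. These are definable in second-order arithmetic, so it suffices to relativize $\phi$ to them.

Under projective determinacy, we show by induction that $B\Vdash\psi(f_1,\dots,f_m)$ if and only if $\psi(f_1(x),\dots,f_m(x))$ is true for all but countably many $x\in B$. The step for negation follows from the perfect set property of projective sets. For a universal quantifier, suppose that counterexamples exist at uncountably many $x\in B$. The perfect set property, uniformization and the Baire property \cite[38.17, 39.9]{Kec95} yield a Borel choice of counterexamples on an uncountable Borel set, as in Fact \ref{dst} (b). Any Borel extension of this choice to $X$ is a name for which $B$ does not force the instance. The remaining steps are immediate. Thus $X\Vdash\phi$ if and only if $\phi$ is true.
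\end{proof}

\section{Larger classes of sets}\label{seclarger}
The projective sets are not closed under countable unions, and without choice we cannot pick countably many witnesses. We therefore use a finite version of the encoding, which yields undecidability but not a reduction of arithmetic.

\subsection{Hidden orders}
This subsection uses no choice. Let $K$ be an order, and let the range $\mc B$ of the set quantifiers be a Boolean algebra of subsets of $K$ that contains the singletons. Subsets of $K$ are taken from $\mc B$ throughout.

\begin{definition}
Let $(F,\le)$ be a nonempty finite order. An \textbf{$F$-table} is a suborder $T\in\mc B$ of the form
\[T=\sum_{x\in X}\sum_{j\in F}\bigl(\{(x,j)\}+J_{x,j}\bigr)\]
with $X$ nonempty. We call $J_{x,j}$ the \textbf{cell} of $(x,j)$, write $A=X\times F$, and identify $X$ with $X\times\{\min F\}$. We require that $A\in\mc B$, and that a subset $Z$ of $A$ lies in $\mc B$ if and only if $\{x\mid(x,j)\in Z\}\in\mc B$ for all $j$.
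\end{definition}
The rows $\{x\}\times F$ and the cells are first-order definable from $T,A,X$. Selectors are defined as before and identified with functions $X\to F$.

\begin{definition}\label{hides}
Let an ideal of subsets of $A$ be given, whose members we call \textbf{null}. For $j\in F$, let $\mc I_j$ be the ideal of all $B\subseteq X$ such that $B\times\{j\}$ is null. The null ideal \textbf{hides} a second total order $\preceq$ on $F$ if
\begin{parts}
\item $\mc I_j\subseteq\mc I_i$ whenever $i\prec j$; and
\item every finite partition of $X$ has a part that, for all $i\prec j$, includes a member of $\mc I_i\setminus\mc I_j$.
\end{parts}
\end{definition}

\begin{proposition}\label{hidden}
Suppose that there is a formula $\nu$ with the following property. For every nonempty finite order $F$ and every total order $\preceq$ on $F$, there is an $F$-table in $K$ on which $\nu$, with suitable parameters, defines an ideal hiding $\preceq$. Then every class of restricted monadic structures containing $(K,\mc B)$ has an undecidable theory.
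\end{proposition}
\begin{proof}
Fix such a table. For selectors $f,g$ and $B\subseteq X$, write $f\sqsubseteq_Bg$ if, for all $B'\subseteq B$, the graph of $f|_{B'}$ is null whenever the graph of $g|_{B'}$ is null. This holds for a finite union of sets $B$ if and only if it holds for each of them. Splitting $B$ by the values of $f$ and $g$, we see from Definition \ref{hides} (a) that
\begin{equation}\label{monotone}
f\sqsubseteq_Bg\quad\text{if }f(x)\preceq g(x)\text{ for all }x\in B.
\end{equation}

Call $B$ \textbf{thin} if there are selectors $f,g$ that differ at every point of $B$ and satisfy $f\sqsubseteq_Bg\sqsubseteq_Bf$. By gluing selectors, the thin sets form an ideal. The set $X$ is not thin, since the partition by the values of witnessing selectors would violate Definition \ref{hides} (b).

If $f\sqsubseteq_Bg$, then $f,g$ witness by \eqref{monotone} that $\{x\in B\mid g(x)\prec f(x)\}$ is thin. Hence
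\begin{equation}\label{recover}
f\preceq g\text{ on $B$ outside a thin set}\iff f\sqsubseteq_{B\setminus N}g\text{ for some thin }N.
\end{equation}
The right-hand side is definable.

Let $V\subseteq F$, and add $X\times V$ as a parameter. We apply the translation of Section \ref{seclogic} to the first-order language of $(F,\le,\preceq,V)$ without equality. The conditions are the subsets of $X$ that are not thin, and the names are the selectors. A condition $B$ forces $f\le g$ or $V(f)$ if this holds on $B$ outside a thin set. It forces $f\preceq g$ if the right-hand side of \eqref{recover} holds. By induction on $\psi$,
\[B\Vdash\psi(f_1,\dots,f_m)\iff\{x\in B\mid F\not\models\psi(f_1(x),\dots,f_m(x))\}\text{ is thin}.\]
For the quantifier step, note that $F$ is finite and that constant functions are selectors. In particular, $X$ forces all sentences true in $F$.

Next, we encode a nonempty finite directed graph $(V,E)$ on the set $F=V\amalg E$. Let $\le$ list the vertices, each followed by its outgoing edges. Let $\preceq$ list the vertices, each followed by its incoming edges. Then $(u,v)\in E$ if and only if there is $e\notin V$ such that $u$ is the last vertex before $e$ in $\le$ and $v$ is the last vertex before $e$ in $\preceq$. This can be written without equality.

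Given a sentence $\theta$ about graphs without equality, relativize it to $V$, substitute this definition of $E$, and add the conjunct $\exists v\,V(v)$. Write the result using $\lnot,\land,\forall$, and put $\lnot\lnot$ before each atomic formula. Call this sentence $\theta'$. Let $\theta^\dagger$ be the monadic sentence stating that, for some values of all parameters, there is a name and there is a condition forcing $\theta'$.

If $\theta$ has a finite model, then $K\models\theta^\dagger$ by the above. Conversely, suppose that $\theta^\dagger$ holds in some structure, with parameters that need not come from a table. By their form, the atomic forcing relations still persist when conditions shrink. So the conditions and names form a Kripke model with constant nonempty domain in which some node forces $\theta'$. Thus $\lnot\theta'$ is not intuitionistically provable. As $\lnot\theta'$ is a G\"odel--Gentzen negative translation, it is not classically provable either. Hence $\theta'$, and therefore $\theta$, is satisfiable.

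By Fact \ref{known} (c), it is undecidable whether $\theta^\dagger$ holds in some member of the class.
\end{proof}

\subsection{Projective sets}
In this subsection, topological notions on $\R^\N$ refer to the order topology. The cylinders given by finite sequences are convex without endpoints and form a base. So this is the product of discrete topologies, which is completely metrizable. Its compact sets are also compact in the usual Polish topology, hence Borel. A set is \textbf{perfect} if it is nonempty, closed and without isolated points.

We adapt the test for meagerness in \cite[Section 3]{Man24}. Call a projective set $G\subseteq\R^\N$ \textbf{big} if there is a dense $D\subseteq G$ such that $G\cap C$ has a perfect subset whenever $C$ is perfect and $D\cap C$ is dense in $C$. All set quantifiers here range over projective sets, so being big is definable.

\begin{lemma}\label{big}
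If $G$ includes a projective dense $G_\delta$ set, then $G$ is big. If $G$ is disjoint from a dense $G_\delta$ set, then $G$ is not big.
\end{lemma}
\begin{proof}
For the first claim, let $D$ be the given $G_\delta$ set. For $C$ as in the definition, $D\cap C$ is nonempty, completely metrizable and without isolated points. So it includes a copy of the Cantor space.

For the second claim, let $G$ be disjoint from $\bigcap_nU_n$, where the $U_n$ are dense, open and decreasing. Let $D$ be any dense set. For finite binary words $u$, we choose cylinders $O_u$ and points $d_u\in D\cap O_u$, starting arbitrarily. Given $O_u$ and $d_u$, let $O_{u0}$ be a proper subcylinder containing $d_u$, and set $d_{u0}=d_u$. Let $O_{u1}$ be a cylinder included in $(O_u\setminus O_{u0})\cap U_{|u|}$, and pick $d_{u1}\in D\cap O_{u1}$.

The set $C=\bigcap_n\bigcup_{|u|=n}O_u$ is a copy of the Cantor space in which the $d_u$ are dense. Every other point of $C$ corresponds to a sequence with infinitely many ones, so it lies in $\bigcap_nU_n$. Thus $G\cap C$ is countable and has no perfect subset.
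\end{proof}

\begin{lemma}\label{projdiag}
Let $F\subseteq\N$ be finite and nonempty. There are a function $h\colon\R\to F$ and a Borel function $H\colon\R\times\R^\N\to F$ such that
\begin{parts}
\item $h$ agrees with each projective function $\R\to F$ at some point;
\item for each $x$, the equation $H(x,y)=h(x)$ holds for all $y$ in some projective dense $G_\delta$ set.
\end{parts}
\end{lemma}
\begin{proof}
The projective relations on $\R$ are those definable in $(\R,+,\cdot,\Z)$ from a real parameter \cite[37.6]{Kec95}. Enumerate the formulas of this structure in three free variables as $\psi_0,\psi_1,\dots$, using $\exists$ as the only quantifier. Fix a Borel bijection $x\mapsto(k(x),p(x))$ from $\R$ to $\N\times\R$. Let $h(x)$ be the least $j\in F$ such that $\psi_{k(x)}(p(x),x,j)$ holds, and let $h(x)=\min F$ if there is none. If $\psi_{k(x)}$ defines the graph of $f$ from the parameter $p(x)$, then $h(x)=f(x)$. This proves (a).

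Define $H(x,y)$ in the same way, but let the quantifiers range only over $\{y_n\mid n\in\N\}$. Then $H$ is Borel. Fix $x$. Consider a subformula $\exists z\,\chi$ of $\psi_{k(x)}$, and assign to each of its free variables either a coordinate of $y$ or an element of $F\cup\{x,p(x)\}$. Require of $y$ that, if the resulting statement is true in $\R$, then some $y_n$ is a witness. Each of these countably many requirements defines a dense open set. Their intersection is projective, because only finitely many formulas are involved. For $y$ in the intersection, induction on subformulas shows that restricting the quantifiers changes no truth value. So $H(x,y)=h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{larger} (b)]
We verify the hypothesis of Proposition \ref{hidden}. Let $\preceq$ be a total order on a nonempty finite $F\subseteq\N$. For $x\in\R$ and $j\in F$, represent $(x,j)$ by $(x,2j,0,0,\dots)$, and let its cell be the cylinder of $(x,2j+1)$. This is an $F$-table in $\R^\N$ whose cells are copies of $\R^\N$.

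Take $h,H$ from Lemma \ref{projdiag}. Let $G$ be the Borel set whose trace on the cell of $(x,j)$ is $\{y\mid H(x,y)\preceq j\}$. By Lemma \ref{big}, this trace is big in its cell if and only if $h(x)\preceq j$. Call $Z\subseteq A$ null if $G$ is big in the cell of no point of $Z$. This ideal is definable from the table and $G$, and $\mc I_j$ consists of the sets on which $h\succ j$. So Definition \ref{hides} (a) holds.

In any finite projective partition of $\R$, some part is mapped onto $F$ by $h$. Otherwise a function constant on each part would disagree with $h$ everywhere. Given $i\prec j$, choose $x$ in this part with $h(x)=j$. Then $\{x\}\in\mc I_i\setminus\mc I_j$, which proves Definition \ref{hides} (b).
\end{proof}

\subsection{All sets}
\begin{proof}[Proof of Theorem \ref{larger} (c)]
We work in ZF. Let $\kappa$ be an ordinal and $(Y_\xi)_{\xi<\kappa}$ be a family of nonempty subsets of an order that has no choice function. The subsets of $\kappa$ on which there is a choice function form a proper ideal $\mc J$.

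Call a subset of $\kappa^0$ \textbf{large} if it is nonempty. Call $B\subseteq\kappa^{m+1}$ large if the set of $\xi$ such that $B_\xi=\{s\mid\xi^\frown s\in B\}$ is large does not belong to $\mc J$. By induction on $m$, large sets are nonempty, $\kappa^m$ is large, and every finite partition of a large set has a large part.

Let $\preceq$ be a total order on $F=\{1,\dots,n\}$, and let $\rho(j)\in\{1,\dots,n\}$ be the position of $j$ in it. Form the $F$-table with $X=\kappa^n$ and cells
\[J_{x,j}=Y_{x_1}\times\dots\times Y_{x_{\rho(j)}}.\]
Call $Z\subseteq A$ null if some set meets the cell of each point of $Z$ exactly once. This is a definable ideal. Projecting to initial coordinates shows that Definition \ref{hides} (a) holds.

For Definition \ref{hides} (b), take a large part $B$ of the given partition. Let $i\prec j$ and $p=\rho(i)$, so that $p<\rho(j)$. Choose $s\in\kappa^p$ such that $B_s=\{t\mid s^\frown t\in B\}$ is large, and let $B'$ be the set of $x\in B$ extending $s$. The cells $J_{x,i}$ for $x\in B'$ are canonical copies of one nonempty set, so $B'\in\mc I_i$.

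Since $B_s$ is large, $S=\{x_{p+1}\mid x\in B'\}$ does not belong to $\mc J$. Suppose that $B'\in\mc I_j$, and fix a witnessing set. For $\xi\in S$, take the least $x\in B'$ with $x_{p+1}=\xi$ in the well-order $\kappa^n$. The point selected in $J_{x,j}$ has its $(p+1)$-th coordinate in $Y_\xi$. This defines a choice function on $S$, a contradiction. Hence $B'\notin\mc I_j$.

Let $K$ be the sum of these countably many tables, as $n$ and $\preceq$ vary. Proposition \ref{hidden} applies to $K$ with quantification over all subsets.

Finally, the axiom of determinacy implies that $\omega_1$ does not inject into $2^\Q$. For $\xi<\omega_1$, let $Y_\xi$ be the set of subsets of $\Q$ of order type $\xi$. These sets are nonempty and pairwise disjoint, so they have no choice function. An enumeration of $\Q$ orders $2^\Q$ lexicographically, and thus the hypothesis holds.
\end{proof}

\end{document}
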